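\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\TC}{\textsc{$T$-Cycle}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{A Deterministic Polynomial Kernel for $T$-Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \TC{} problem asks whether an undirected graph has a simple cycle through $k$ given terminals. Wahlstr\"om (STACS 2013) gave a randomized polynomial compression of it into an algebraic problem, and left open whether it has a polynomial kernel. We show that it does, and that no randomness is needed.

Our starting point is the \emph{odd sieving} method of Eiben, Koana and Wahlstr\"om. Rather than evaluating their sieve at a random point, we apply it symbolically to all minors of a path-generating matrix. This proves a \emph{relocation theorem}: the ends of a system of disjoint paths through the terminals can be moved to any suitably linked set, without increasing the number of paths. The hypothesis can be checked by a maximum flow computation. Combining the theorem with rerouting arguments, we obtain for \TC{} on general graphs:
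\begin{itemize}
\item a deterministic kernel with $O(k^{28})$ vertices;
\item a deterministic algorithm with running time $2^{O(k\log k)}n^{O(1)}$, improving on $2^{O(k^c)}n^{O(1)}$ for a large constant $c$.
\end{itemize}
\end{abstract}

\section{Introduction}

\emph{Kernelization} studies how far an instance of a hard problem can be shrunk in polynomial time. A \emph{polynomial compression} maps an instance with parameter $k$ to an equivalent instance of some fixed problem, described by $k^{O(1)}$ bits. It is a \emph{polynomial kernel} if the target is the problem we started from. The distinction rarely matters, since a target in NP can be reduced back to an NP-hard source.

The standard exception is \TC. Here we are given an undirected graph $G$ on $n$ vertices and a set $T$ of $k$ terminals, and we ask for a simple cycle through all of $T$. The cycle may be arbitrarily long. Bj\"orklund, Husfeldt and Taslaman~\cite{BHT} solved the problem in randomized time $2^kn^{O(1)}$ by cancellation in characteristic~2. Wahlstr\"om~\cite{Wah} recast their method in terms of determinants, and obtained a randomized compression of size $O(k^3)$.

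The output of that compression is a small matrix that encodes a sum of exponentially many determinants, and deciding whether this sum vanishes is not known to be in NP. Wahlstr\"om therefore left open the existence of a polynomial kernel, and even of a witness of size polynomial in $k+\log n$. Gahlawat, Rathod and Zehavi~\cite{GRZ} gave a kernel for planar graphs. They describe the general case as one of the biggest problems in kernelization, and \TC{} as the only natural problem known to have a polynomial compression but not known to have a polynomial kernel.

In this paper we give a polynomial kernel for general graphs. Unlike the compression, it is deterministic.

\subsection{Relocation by sieving}

Eiben, Koana and Wahlstr\"om~\cite{EKW} introduced \emph{determinantal sieving}. Its \emph{odd sieving} variant takes a polynomial over a field of characteristic~2, and retains those monomials whose variables of odd degree span a given linear matroid. It is well suited to paths, because there is a determinant that enumerates systems of disjoint paths up to square factors, and the sieve ignores squares. The resulting algorithms end with a randomized identity test, and the authors regard their derandomization as out of reach.

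We use the sieve only inside a proof. We sieve for a set $M$ of required edges, and study how the result depends on the ends of the paths. For path systems with the fewest possible paths, it turns out to be an alternating multilinear form in vectors attached to the ends. Linear dependence among these vectors is governed by vertex cuts. This yields a statement in which no algebra remains. Write $\partial U$ for the set of vertices in $U$ that have a neighbour outside $U$.

\begin{theorem}[Relocation]\label{thm:reloc}
Let $M$ be a non-empty set of edges of a graph $G$, and let $U$ be a set of vertices not incident with $M$. Suppose that $G[U]$ contains $|\partial U|$ disjoint paths from $\partial U$ to a set $R\subseteq U$. Let $W\subseteq V(G)$ be arbitrary. If $M$ can be covered by $\delta$ disjoint paths with all ends in $U\cup W$, then $M$ can be covered by at most $\delta$ disjoint paths with all ends in $R\cup W$.
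\end{theorem}

The natural way to move the end of a path is by an augmenting path. However, this may close a cycle through some edges of $M$, and so lose them. The theorem says that this can always be avoided.

\subsubsection{Comparison to related work}

The closest results are those of~\cite{Wah,EKW}. The determinant and the sieve in Section~\ref{sec:sieve} are theirs, and a low-rank phenomenon of the kind we use also underlies the compression in~\cite{Wah}. What we add is the multilinear dependence on the ends, and its use as an exchange rule.

Linear algebra entered kernelization through the matroid methods of Kratsch and Wahlstr\"om~\cite{KW}. Koana and Kumabe~\cite{KK} recently derandomized these methods by approximating the rank functions of gammoids. We do not see how to apply their construction here, since our form is not determined by a rank function in any evident way. Our kernel computes no matroid representation.

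Several combinatorial ingredients are adapted from earlier work. Havens are due to Seymour and Thomas~\cite{ST}, and the way we grow a forest towards a haven follows Leaf and Seymour~\cite{LS}. Choosing a cheapest cycle and rerouting three parallel pieces of it is used in the planar kernel~\cite{GRZ}. Our recursion on large subgraphs with small boundary is in the style of recursive understanding~\cite{KT}, and its base case is finite-state replacement as in~\cite{Meta}.

\subsection{Applications}

\subsubsection{Kernelization}

\begin{theorem}\label{thm:kernel}
There is a deterministic polynomial-time algorithm that turns an instance of \TC{} with $k$ terminals into an equivalent instance with at most $k$ terminals and $O(k^{28})$ vertices.
\end{theorem}

In particular, a solution to the reduced instance is a witness of $k^{O(1)}$ bits for the original instance, and it can be verified in deterministic polynomial time.

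The main operation replaces a terminal-free part of the graph by a clique on its boundary. Call such a part \emph{$\kappa$-flexible} if it can do whatever the clique does for a cycle that uses at most $\kappa$ boundary vertices. The proof has three steps.
\begin{enumerate}
\item By relocation, connectivity of order $\kappa\log\kappa$ suffices to make a part $\kappa$-flexible.
\item Inside a part with $b$ boundary vertices, any large collection of disjoint $O(b^{2/3})$-flexible parts has a member that can be replaced. Flow computations identify one.
\item In a large part with $b$ boundary vertices, we find something to replace, or else a large part with only $O(b^{2/3}\log b)$ boundary vertices. In the latter case we recurse.
\end{enumerate}
Each level of the recursion costs a factor polynomial in the current boundary size. The logarithm of this size decreases geometrically, so the total cost is polynomial. This is why the first step must be nearly linear.

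\subsubsection{A faster deterministic algorithm}

The fastest deterministic algorithm for \TC{} that we know of is due to Kawarabayashi~\cite{Kaw}. Combined with the polynomial grid theorem, it runs in time $2^{O(k^c)}n^2$ for a large constant $c$; see~\cite{GRZ}. The first step above gives the following.

\begin{theorem}\label{thm:fpt}
\TC{} can be solved in deterministic time $2^{O(k\log k)}n^{O(1)}$.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Results for \TC{} on general graphs. Running times omit factors polynomial in $n$.}
\medskip
\begin{tabular}{lll}
\toprule
Task & Existing & New\\
\midrule
Preprocessing & randomized compression~\cite{Wah} & deterministic kernel\\
Deterministic algorithm & $2^{O(k^c)}$~\cite{Kaw,GRZ} & $2^{O(k\log k)}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Structure of the paper.}
Section~\ref{sec:prel} fixes definitions, and Section~\ref{sec:sieve} proves Theorem~\ref{thm:reloc}. Sections~\ref{sec:haven}, \ref{sec:many} and~\ref{sec:kernel} carry out the three steps above. Theorem~\ref{thm:fpt} is proved in Section~\ref{sec:haven} and Theorem~\ref{thm:kernel} in Section~\ref{sec:kernel}. Section~\ref{sec:conc} lists open questions.

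\section{Preliminaries}\label{sec:prel}

Graphs are finite, simple and undirected, and \emph{disjoint} means vertex-disjoint. A path may consist of one vertex. For $|S|=|B|$, an \emph{$(S,B)$-linkage} is a set of $|S|$ disjoint paths from $S$ to $B$. We say that $S$ is \emph{linked} to $R$ if there is an $(S,B)$-linkage for some $B\subseteq R$. A vertex set is \emph{connected} if it induces a connected graph.

\subsection{Required edges and regions}

We work with instances $(G,M)$, where $M$ is a non-empty set of edges with set of ends $V(M)$. The task is to find an \emph{$M$-cycle}, that is, a cycle containing all edges of $M$. A \emph{cover} of $M$ is a set of disjoint paths that together contain all edges of $M$. We discard paths without an edge of $M$, so each path of a cover has two distinct ends.

For $k\le2$, \TC{} is solvable by flows. For $k\ge3$, replace each terminal $t$ in turn by two copies $t',t''$ with the neighbours of $t$, and join the copies by a path $t'a_tb_tt''$ through two new vertices. Let $M=\{a_tb_t\mid t\in T\}$. The new graph has an $M$-cycle if and only if the old one has a cycle through $T$. We call this the \emph{split instance}.

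A \emph{region} is a set $Y\subseteq V(G)\setminus V(M)$, and $\partial Y$ is its \emph{boundary}. The \emph{strands} of an $M$-cycle $C$ in $Y$ are the components of the subgraph of $C$ induced on $V(C)\cap Y$. They are paths with ends in $\partial Y$, so there are at most $|\partial Y|$ of them. An edge is \emph{outside} $Y$ if at least one of its ends is not in $Y$.

To \emph{close} $Y$ is to delete $Y\setminus\partial Y$ and make $\partial Y$ a clique. The result is denoted by $G\cl Y$. If $U\supseteq Y$ is a region, then we also write $U$ for what remains of it in $G\cl Y$; its boundary is unchanged. An operation is \emph{safe} if it does not change whether an $M$-cycle exists.

\begin{lemma}[Shortcutting]\label{lem:short}
Let $Y\subseteq U$ be regions, and let $C$ be an $M$-cycle in $G$ or in $G\cl Y$. Suppose that $r$ strands of $C$ in $U$ meet $Y$. Then $G\cl Y$ has an $M$-cycle with at most $2r$ vertices in $\partial Y$. Its strands in $U$ arise from those of $C$ by omitting vertices.
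\end{lemma}
\begin{proof}
On each of the $r$ strands, the first and the last vertex in $Y$ belong to $\partial Y$. If they differ, replace the subpath between them by an edge of the clique.
\end{proof}

In particular, closing a region never destroys the existence of an $M$-cycle.

\subsection{Tests and flexible regions}

A \emph{test} for $Y$ consists of a set $D\subseteq\partial Y$ and a non-empty set $\mu$ of disjoint pairs from $\partial Y\setminus D$. Its \emph{size} is $|D|+2|\mu|$. Given a graph $H$ whose vertex set contains $\partial Y$, delete $D$, and join each pair of $\mu$ by a \emph{handle}, which is a path through two new vertices. Let $M_\mu$ be the set of middle edges of the handles. We say that $H$ \emph{passes} the test if the resulting graph has an $M_\mu$-cycle. The region $Y$ is \emph{$\kappa$-flexible} if $G[Y]$ passes all tests of size at most $\kappa$.

\begin{lemma}[Substitution]\label{lem:subst}
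Let $C$ be an $M$-cycle in $G$. Obtain $G'$ by replacing $G[Y]$ with a graph $H$ that contains the vertices $\partial Y$, keeping all edges outside $Y$. Suppose that $H$ passes every test of size at most $|V(C)\cap\partial Y|$ that $G[Y]$ passes. Then $G'$ has an $M$-cycle with the same edges outside $Y$ as $C$.
\end{lemma}
\begin{proof}
If $C$ has no edge inside $Y$, then it is a cycle of $G'$. Otherwise the edges of $C$ outside $Y$ form disjoint paths with ends in $\partial Y$. Let $\mu$ consist of their pairs of ends, and let $D$ be the set of their internal vertices in $Y$. The strands of $C$ show that $G[Y]$ passes this test. Hence $H$ passes it, and we replace each handle by the corresponding path.
\end{proof}

\begin{corollary}\label{cor:open}
Let $Y$ be a $\kappa$-flexible region.
\begin{enumerate}
\item If an $M$-cycle of $G\cl Y$ has at most $\kappa$ vertices in $\partial Y$, then $G$ has an $M$-cycle with the same edges outside $Y$.
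\item If $Y$ is contained in a region $U$ with $2|\partial U|\le\kappa$, then closing $Y$ is safe.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part, apply Lemma~\ref{lem:subst} to $G\cl Y$, replacing the clique by $G[Y]$. The second part follows from the first and Lemma~\ref{lem:short}.
\end{proof}

\section{Relocation}\label{sec:sieve}

\subsection{Sieving the linkage determinant}

Let $V=V(G)$. Introduce a variable $x_e$ for every edge, and let $\mathbb K$ be the field of rational functions in these variables over $\mathrm{GF}(2)$. Let $A$ be the symmetric $V\times V$ matrix with ones on the diagonal, $A[u,v]=x_{uv}$ for $uv\in E(G)$, and zeros elsewhere.

We now apply odd sieving for the free matroid on $M$. Work over the ring $\mathbb K[y_e\mid e\in M]/(y_e^2\mid e\in M)$, and obtain $A_y$ from $A$ by substituting $x_e(1+y_e)$ for $x_e$, for each $e\in M$. Write $[y^M]$ for the operator that extracts the coefficient of $\prod_{e\in M}y_e$. Since $(1+y_e)^2=1$, substituting and then extracting retains exactly those monomials in which every $x_e$, $e\in M$, has odd degree.

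The following is a version of the linkage determinant of~\cite[Section~6.1]{EKW}, stated for arbitrary sets of ends.

\begin{lemma}\label{lem:minors}
The matrices $A$ and $A_y$ are invertible. For all $S,B\subseteq V$ with $|S|=|B|$:
\begin{enumerate}
\item $\det A^{-1}[S,B]\ne0$ if and only if $G$ has an $(S,B)$-linkage;
\item $L(S,B):=[y^M]\det A_y^{-1}[S,B]$ is non-zero if and only if $G$ has an $(S,B)$-linkage containing all edges of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Signs play no role in characteristic~2. A principal minor of $A_y$ on a set $X$ is a sum over partitions of $X$ into oriented cycles. Terms with a cycle of length at least three cancel in pairs: among such cycles, reverse the one containing the least vertex. A fixed point contributes $1$, and a cycle of length two on an edge $e$ contributes $x_e^2$. Thus the minor equals
\[
 \pi(X)=\sum_{N\text{ a matching in }G[X]}\ \prod_{e\in N}x_e^2,
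\]
which is independent of $y$ and has constant term $1$. In particular, $\det A_y=\det A=\pi(V)\neq0$.

A bijection from $V\setminus B$ to $V\setminus S$ decomposes into an $(S,B)$-linkage and a permutation of the remaining vertices. By Jacobi's identity for complementary minors,
\[
 \pi(V)\det A_y^{-1}[S,B]=\det A_y[V\setminus B,V\setminus S]
 =\sum_{\cP}\pi(V\setminus V(\cP))\prod_{uv\in E(\cP)}A_y[u,v],
\]
where $\cP$ ranges over the $(S,B)$-linkages. Setting $y=0$ replaces each factor $A_y[u,v]$ by $x_{uv}$. Applying $[y^M]$ does the same, but also discards the linkages that miss an edge of $M$. In both cases, the multilinear monomial $\prod_{e\in E(\cP)}x_e$ of a surviving linkage occurs exactly once, because a linkage is determined by $S$, $B$ and its edge set.
\end{proof}

\subsection{Moving the ends}

\begin{proof}[Proof of Theorem~\ref{thm:reloc}]
For $v\in V$, let $p_v$ be the row vector $A^{-1}[v,V(M)]$. For $S\subseteq V$, let $P_S$ be the matrix with rows $p_v$, $v\in S$.

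We first show that $p_u$ is in the span of $\{p_r\mid r\in R\}$ for every $u\in U$. Every path from $U$ to $V(M)\cup\partial U$ meets $\partial U$. By Lemma~\ref{lem:minors}, the matrix $A^{-1}[U,V(M)\cup\partial U]$ therefore has rank at most $|\partial U|$. There is an $(R_0,\partial U)$-linkage for some $R_0\subseteq R$, so $A^{-1}[R_0,\partial U]$ is non-singular. Hence the rows indexed by $R_0$ span all rows of that matrix, as required.

Write $A_y=A+E$. Then $E$ is zero outside $V(M)\times V(M)$, and
\[
 A_y^{-1}=A^{-1}+A^{-1}\bigl(E+EA_y^{-1}E\bigr)A^{-1}.
\]
The matrix in parentheses is also zero outside $V(M)\times V(M)$. Let $\Lambda$ be its restriction to these rows and columns. As $A^{-1}$ is symmetric,
\[
 A_y^{-1}[S,B]=A^{-1}[S,B]+P_S\Lambda P_B^{\mathsf T}.
\]
For $|S|=|B|$, define $\Omega(S,B)=[y^M]\det(P_S\Lambda P_B^{\mathsf T})$. Note that $\Omega(\emptyset,\emptyset)=0$ since $M\neq\emptyset$. Expanding the determinant of a sum of two matrices gives
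\begin{equation}\label{eq:expand}
 L(S,B)=\sum_{\substack{S'\subseteq S,\ B'\subseteq B\\ |S'|=|B'|}}
 \det A^{-1}[S\setminus S',B\setminus B']\cdot\Omega(S',B').
\end{equation}

Orient the paths of the given cover. By Lemma~\ref{lem:minors}, we obtain sets $S,B\subseteq U\cup W$ of size at most $\delta$ with $L(S,B)\neq0$. Let $d$ be the least size of sets $S,B\subseteq U\cup W$ with $\Omega(S,B)\ne0$. By~\eqref{eq:expand}, such sets exist and $d\le\delta$.

The vectors $p_v$ do not involve $y$. Hence $\Omega$ is $\mathbb K$-multilinear and alternating in the rows of $P_S$, and likewise in the rows of $P_B$. Expand every row $p_u$ with $u\in U$ in terms of the vectors $p_r$, $r\in R$. Some term of the expansion is non-zero, so there are sets $S^*,B^*\subseteq R\cup W$ of size $d$ with $\Omega(S^*,B^*)\neq0$. By the minimality of $d$, equation~\eqref{eq:expand} reads $L(S^*,B^*)=\Omega(S^*,B^*)$. Lemma~\ref{lem:minors} now gives the required cover.
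\end{proof}

\subsection{Reducing degrees}

The first application needs only the case $\delta=1$.

\begin{lemma}\label{lem:degree}
Let $U$ be a region, and let $v\in U$ have more than $|\partial U|$ neighbours in $U$. In polynomial time we can find an edge of $G[U]$ whose deletion is safe.
\end{lemma}
\begin{proof}
Let $N=N(v)\cap U$. In $G[U]-v$, compute a maximum set of disjoint paths from $\partial U\setminus\{v\}$ to $N$, and a minimum separator $X$ between these two sets. Let $R\subseteq N$ be the set of last vertices of the paths. Then $|R|=|X|\le|\partial U|<|N|$. We claim that all edges from $v$ to $N\setminus R$ can be deleted.

Let $U'$ consist of $X$ and the components of $G[U]-v-X$ that meet $N$. In $G-v$, this is a region that contains $N$ and has its boundary in $X$. The final parts of the paths link $X$ to $R$ inside $U'$. Suppose that $C$ is an $M$-cycle through $v$. Then $C-v$ is a cover of $M$ by one path, with ends in $U'\cup W$, where $W=N(v)\setminus U$. By Theorem~\ref{thm:reloc}, $G-v$ has a cover by one path with ends in $R\cup W$. Together with $v$, this path forms an $M$-cycle that avoids the deleted edges.
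\end{proof}

\section{Flexible regions}\label{sec:haven}

In this paper, a \emph{haven} of order $\theta$ in a graph $H$ assigns to each set $X$ of fewer than $\theta$ vertices a component $\beta(X)$ of $H-X$, in such a way that any two of the assigned components intersect. We identify components with their vertex sets. The definition implies the following.
\begin{equation}\label{eq:haven}
 \text{If }\beta(X)\cap X'=\emptyset\text{ and }|X'|<\theta,\text{ then }\beta(X)\subseteq\beta(X').
\end{equation}
A set $F$ with $|F|<\theta$ is \emph{free} if $\beta(X)$ meets $F$ whenever $|X|<|F|$. Define
\[
 \theta(\kappa)=\kappa\,(\lceil\log_3\kappa\rceil+3).
\]

\subsection{From havens to flexibility}

\begin{lemma}\label{lem:haven}
Let $Y$ be a region and $\kappa\ge2$. Suppose that $H=G[Y]$ has a haven of order $\theta(\kappa)$ for which every set of at most $\kappa$ vertices of $\partial Y$ is free. Then $Y$ is $\kappa$-flexible.
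\end{lemma}
\begin{proof}
We grow logarithmically many paths towards the haven. Each of them is then used to cut the number of paths in a cover by a factor of three. The growth step follows~\cite{LS}.

\begin{claim}\label{cl:push}
Let $F$ be free, with $|F|+1<\theta(\kappa)$. There is a set $F'$ with $|F'|=|F|$ and $\beta(F')\subseteq\beta(F)$ such that:
\begin{enumerate}
\item there is an $(F,F')$-linkage inside $(F\cup\beta(F))\setminus\beta(F')$;
\item every vertex of $F'$ has a neighbour in $\beta(F')$;
\item $F'\cup\{v\}$ is free for every $v\in\beta(F')$.
\end{enumerate}
\end{claim}
\begin{proof}
Among the sets $F'$ with $|F'|=|F|$ and $\beta(F')\cap F=\emptyset$, choose one with $\beta(F')$ inclusion-minimal. By~\eqref{eq:haven}, $\beta(F')\subseteq\beta(F)$. If $\beta(X)$ misses $F'$, then it is contained in $\beta(F')$ and so misses $F$. Thus $F'$ is free.

If $u\in F'$ had no neighbour in $\beta(F')$, then $\beta(F'\setminus\{u\})=\beta(F')$ would miss $F'$. This proves~(2), and it also shows that $F'\subseteq F\cup\beta(F)$.

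For $|X|<|F|$, the connected set $\beta(X)$ meets both $F$ and $F'$. By Menger's theorem there is an $(F,F')$-linkage. Each of its paths meets $F$ only in its first vertex and $F'$ only in its last. Hence it stays in $F\cup\beta(F)$ and avoids $\beta(F')$, which proves~(1).

Finally, suppose that $|X|\le|F|$ and that $\beta(X)$ misses $F'\cup\{v\}$. Then $\beta(X)\subsetneq\beta(F')$, so $\beta(X)$ misses $F$. Since $F$ is free, $|X|=|F|$. This contradicts the choice of $F'$.
\end{proof}

Fix a test $(D,\mu)$ of size at most $\kappa$, and let $Z$ be the set of vertices paired by $\mu$. Put $s=\lceil\log_3\kappa\rceil+1$. We maintain a free set $F$ and disjoint connected \emph{branch sets}, one containing each vertex of $F$, all disjoint from $\beta(F)$. Initially $F=Z\cup D$ and the branch sets are singletons. In one step, we apply Claim~\ref{cl:push} and extend the branch sets along the linkage to $F'$. We then choose any vertex of $F'$, and add one of its neighbours in $\beta(F')$ to $F'$ as a new singleton branch set. The result is the new set $F$.

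In $s|Z|$ steps we create $s$ groups of $|Z|$ new branch sets. We attach each new set, except the first in its group, to the preceding one. At the end, let $Q_0\subseteq F$ represent the branch sets that grew from $Z$, and let $Q_1,\dots,Q_s\subseteq F$ represent the groups. Note that $|F|+|Z|\le(s+2)\kappa=\theta(\kappa)$, so all steps are legitimate.

\begin{claim}\label{cl:link}
For $1\le i\le s$, the graph $H[Q_0\cup\beta(F)\cup Q_i]$ contains a $(Q_0,Q_i)$-linkage.
\end{claim}
\begin{proof}
Otherwise some set $X$ with $|X|<|Z|$ separates $Q_0$ from $Q_i$ in this graph. The connected set $\beta^*=\beta(F\cup X)$ lies in $\beta(F)$. So for some $Q\in\{Q_0,Q_i\}$, it has no neighbour in $Q\setminus X$. Then $\beta^*$ is a component of $H-X'$, where $X'=X\cup(F\setminus Q)$, and hence $\beta^*=\beta(X')$. But $|X'|<|F|$ and $\beta^*$ misses $F$, contradicting that $F$ is free.
\end{proof}

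Contract each branch set onto its vertex in $F$. The handles of the test are now attached to $Q_0$, and for $i\ge1$ the set $Q_i$ is spanned by a path. In the contracted graph, put $U_i=\beta(F)\cup Q_0\cup\dots\cup Q_i$, and let $G_i$ be the graph induced on $U_i$ together with the handles. Then $U_i$ is a region of $G_i$ with boundary $Q_0$. An $M_\mu$-cycle in $G_s$ lifts to one in $H-D$ with the handles, so it suffices to find such a cycle.

In $G_0$, the handles form a cover of $M_\mu$ by $|\mu|$ paths with ends in $U_0$. Suppose that $G_{i-1}$ has a cover with ends in $U_{i-1}$. Let $R$ be the set of next-to-last vertices of the linkage in Claim~\ref{cl:link}. Then $Q_0$ is linked to $R$ inside $U_{i-1}$. By Theorem~\ref{thm:reloc}, we can move all ends to $R$ without increasing the number of paths. Let $\delta$ be the resulting number of paths, and extend each end by the last edge of its linkage path. This gives $\delta$ disjoint paths in $G_i$ that meet $Q_i$ exactly in their $2\delta$ ends.

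If $\delta=1$, join the two ends along the path on $Q_i$ to obtain an $M_\mu$-cycle. Otherwise list the ends in their order on that path, and split the list into $\lfloor2\delta/3\rfloor$ consecutive triples and a remainder. Process the triples one at a time. The middle end of a triple lies on the same current path as at most one of the other two. Join it along $Q_i$ to one of them that lies on a different path. Each join merges two paths, so we are left with a cover in $G_i$ by $\lceil\delta/3\rceil$ paths, with ends in $U_i$. After at most $s-1$ rounds a single path remains, and the next round closes the cycle.
\end{proof}

\subsection{The deterministic algorithm}

We use two standard algorithms.
\begin{itemize}
\item Given a graph $H$ and an integer $t$, in time $2^{O(t)}n^{O(1)}$ one can find either a tree decomposition of width $O(t)$, or a set $W$ of size $O(t)$ with the following property: whenever $|X|<t$, some component of $H-X$ contains more than half of $W$. This is the treewidth approximation of Robertson and Seymour, which fails only at such a set; see~\cite[Section~7.6]{Book}.
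\item Given a tree decomposition of width $w$, \TC{} can be solved in deterministic time $2^{O(w)}n^{O(1)}$. This is the rank-based algorithm for Hamiltonian cycles~\cite{BCKN}, with non-terminals allowed to have degree zero.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Take the split instance, and let $U=V(G)\setminus V(M)$ and $b=|\partial U|=2k$. Run the first algorithm on $H=G[U]$ with $t=\theta(b)+b$. If it returns a decomposition, add $V(M)$ to all bags and run the second algorithm with the terminals $a_t$. Otherwise the components containing more than half of $W$ form a haven $\beta$ of order $t$. We show how to remove a vertex in this case, after which we start again.

Let $X$ be a smallest set with $\beta(X)\cap\partial U=\emptyset$. Then $|X|\le b$, since $\partial U$ is a candidate. To find $X$, try every $W'\subseteq W$ with $|W'|>|W|/2$, and compute a minimum separator between $\partial U$ and $W'$ that is disjoint from $W'$. Put $Y=X\cup\beta(X)$, so that $\partial Y\subseteq X$.

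For $X'\subseteq Y$ with $|X'|<\theta(b)$, let $\beta'(X')$ be the component of $G[Y]-X'$ that contains $\beta(X\cup X')$. This defines a haven in $G[Y]$. Suppose that some $Z\subseteq X$ is not free for it, say $|X'|<|Z|$ and $\beta'(X')\cap Z=\emptyset$. Then all neighbours of $\beta(X\cup X')$ in $H$ lie in $X''=X'\cup(X\setminus Z)$. Hence $\beta(X'')=\beta(X\cup X')$, which misses $\partial U$. As $|X''|<|X|$, this is a contradiction.

By Lemma~\ref{lem:haven}, $Y$ is $b$-flexible. Since $|\partial Y|\le b$, closing $Y$ is safe by Corollary~\ref{cor:open}(1), and it removes the non-empty set $\beta(X)$.
\end{proof}

\section{Closing one of many flexible regions}\label{sec:many}

Inside a region with $b$ boundary vertices, Corollary~\ref{cor:open} lets us close any $2b$-flexible region. We now show that flexibility $O(b^{2/3})$ is enough if there are many regions to choose from. We need two rerouting lemmas. For an oriented cycle $C$, we write $C[u,v]$ for its subpath from $u$ to $v$.

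\subsection{Most connected sets meet two strands}

\begin{lemma}\label{lem:visit}
Let $U$ be a region with $|\partial U|=b$, and let $Y_1,\dots,Y_m$ be disjoint connected subsets of $U$. If $G$ has an $M$-cycle, then it has one for which all but at most $2b^2$ of the sets $Y_i$ meet at most two strands in $U$.
\end{lemma}
\begin{proof}
Call an edge \emph{costly} if it lies in no $G[Y_i]$. Choose an $M$-cycle $C$ with the fewest costly edges, and orient it. A \emph{visit} to $Y_i$ is a component of $C\cap G[Y_i]$. An \emph{ear} of $Y_i$ is a path in $G[Y_i]$ that joins two different visits and has no internal vertex on $C$. Any subpath of $C$ that joins different visits contains a costly edge, whereas ears contain none. The exchanges below only remove parts of strands, so they keep all edges of $M$.

\emph{(a) No ear has both ends on the same strand.} Otherwise it could replace the part of the strand between its ends.

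\emph{(b) Suppose that ears of two different sets join a strand $P$ to a strand $Q$, with ends $p,q$ and $p',q'$, respectively. If $p$ precedes $p'$ on $P$, then $q'$ precedes $q$ on $Q$.} Otherwise $C[p',q]$, $C[q',p]$ and the two ears form a cheaper $M$-cycle.

Call a visit \emph{forked} if it has ears to two different strands. Since $Y_i$ is connected, ears connect all visits to $Y_i$. If none of these visits is forked, then they alternate between the same two strands along any sequence of ears. Thus every set $Y_i$ that meets three strands has a forked visit. Choose one such visit for each such set. It suffices to show that each strand $Q$ carries at most $2b$ chosen visits.

Let $J$ be a chosen visit on $Q$, with ears ending at $p\in P$ and $r\in R$. Name the strands so that $Q,P,R$ occur in this cyclic order. We claim that $J$ is the first chosen visit on $Q$ with an ear to $P$, or the last with an ear to $R$. This gives the bound.

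Suppose not. Then an earlier chosen visit has an ear from some $x\in Q$ to some $p'\in P$, and a later one has an ear from some $z\in Q$ to some $r'\in R$. The three visits belong to different sets. By~(b), the cyclic order on $C$ is
\[
 x,\ J,\ z,\ p,\ p',\ r',\ r.
\]
The union of $J$ and its two ears contains a path from $p$ to $r$. Traverse $C[z,p]$, this path, $C[r,x]$, the ear from $x$ to $p'$, $C[p',r']$, and the ear from $r'$ to $z$. The result is an $M$-cycle. It has no new costly edges, and it omits those of $C[x,z]$. This contradicts the choice of $C$.
\end{proof}

\subsection{Diverting a cycle to other cliques}

\begin{lemma}\label{lem:cliques}
Let $B$ be a region containing disjoint cliques $K_0,\dots,K_{g-1}$. Let $\cL$ be a set of disjoint paths in $G[B]-K_0$, each of which meets $K_1\cup\dots\cup K_{g-1}$ exactly in its last vertex. Suppose that all but at most $\rho$ vertices of $\partial B$ are first vertices of paths in $\cL$. If $G$ has an $M$-cycle, then it has one with at most $\rho+2g^2$ vertices in $K_0$.
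\end{lemma}
\begin{proof}
Add to $\cL$ a one-vertex path for each clique vertex that is not yet on a path, including the vertices of $K_0$. Give colour $i$ to the vertices of all paths that end in $K_i$. Call the edges of the paths and of the cliques \emph{cheap}. The ends of a cheap edge have the same colour. Choose an $M$-cycle $C$ with the fewest edges that are not cheap, and subject to this a shortest one. Orient $C$.

For each path of $\cL$ that meets $C$, call its last vertex on $C$ a \emph{port}. Call the part of the path from there onwards the \emph{tail} of the port. Two ports of the same colour are joined by a cheap \emph{link}, made of their tails and one clique edge. Links have no internal vertices on $C$, and the links of disjoint pairs of ports are disjoint. Every vertex of $V(C)\cap K_0$ is a port, and every original path that starts on $C$ gives a port of non-zero colour. Hence
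\begin{equation}\label{eq:ports}
 \text{the number of ports is at least }|V(C)\cap K_0|+|V(C)\cap\partial B|-\rho.
\end{equation}

A \emph{switch} is an ordered pair $(u,w)$ of ports that are consecutive on a strand in $B$ and have different colours. The path $C[u,w]$ then has an edge that is not cheap. Suppose that two switches $(u,w)$ and $(u',w')$ have the same ordered pair of colours. Their four ports are distinct. The paths $C[w,u']$ and $C[w',u]$, with the links $u$--$u'$ and $w$--$w'$, form an $M$-cycle with fewer edges that are not cheap. So there are at most $g^2$ switches.

Next suppose that three consecutive ports $u,v,w$ on a strand have the same colour. The link $u$--$w$ can replace $C[u,w]$, so $C[u,w]$ is cheap. Any cheap path from $u$ to $w$ contains both tails. Tails meet $C$ only in their ports, so both tails are trivial and the link is a single edge. The replacement then shortens $C$, a contradiction.

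Consequently, a strand with $\sigma$ switches has at most $2\sigma+2$ ports. A strand either has two ends in $\partial B$, or is a single vertex of $\partial B$ and has at most one port. Summing over strands, there are at most $2g^2+|V(C)\cap\partial B|$ ports. Comparing with~\eqref{eq:ports} completes the proof.
\end{proof}

\subsection{Selecting the region}

\begin{lemma}\label{lem:many}
Let $U$ be a region with $|\partial U|=b\ge2$. Let $g=\lceil b^{1/3}\rceil$, and let $p$ be a prime with $4b^2<p\le8b^2$. Given $pg$ disjoint connected $4g^2$-flexible regions inside $U$, we can find in polynomial time one that is safe to close.
\end{lemma}
\begin{proof}
Index the regions by $\mathbb Z_p\times\{0,\dots,g-1\}$. For $a,c\in\mathbb Z_p$, call $\{(a+cj,j)\mid 0\le j<g\}$ a \emph{group}. Every index lies in $p$ groups, and two groups share at most one index. Put $h=2g^2$.

\emph{The algorithm.} For a group $I$, let $Y_I$ be the union of its regions $Y_i$. A path in $G[U]$ is \emph{admissible} if it meets $Y_I$ exactly in its last vertex. By a flow computation, find a maximum set $\cL_I$ of disjoint admissible paths starting in $\partial U$, subject to at most $h$ of them ending in each $Y_i$. Call $i\in I$ \emph{slack} in $I$ if fewer than $h$ paths end in $Y_i$. At most $b/h\le g/2$ indices of $I$ are not slack. By averaging, some index is slack in at least $p/2>2b^2$ groups. We denote such an index by $0$ and return $Y_0$.

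\emph{Choosing a group.} Suppose that $G\cl{Y_0}$ has an $M$-cycle. We must show that $G$ has one. Apply Lemma~\ref{lem:visit} in $G\cl{Y_0}$ to the regions other than $Y_0$. The groups containing $0$ are otherwise disjoint. So there is a group $I$ in which $0$ is slack and every other region meets at most two strands of the resulting cycle.

Let $G^*$ be obtained from $G$ by closing all regions of $I$. Applying Lemma~\ref{lem:short} to one region at a time gives an $M$-cycle $C$ in $G^*$ with at most four vertices in $\partial Y_i$, for each $i\in I\setminus\{0\}$. For each such $i$, let $K_i\subseteq\partial Y_i$ consist of these vertices and the ends in $Y_i$ of the paths of $\cL_I$. Then $|K_i|\le h+4\le4g^2$. Put $K_0=\partial Y_0$. Obtain $G^\dagger$ from $G^*$ by deleting $\partial Y_i\setminus K_i$ for all $i\in I$. It still contains $C$ and the paths of $\cL_I$.

\emph{Using the minimum cut.} By the max-flow min-cut theorem, there are a set $X\subseteq U$ and a set $I_0\subseteq I$ of non-slack indices with the following properties.
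\begin{itemize}
\item $X$ meets every admissible path from $\partial U$ to a region $Y_i$ with $i\notin I_0$.
\item Every vertex of $X$ lies on a path of $\cL_I$ that contains no other vertex of $X$ and ends in a region $Y_i$ with $i\notin I_0$.
\end{itemize}
In particular, $0\notin I_0$, and $X\cap Y_I$ is contained in the union of the cliques $K_i$.

Let $B$ consist of $X$, the cliques $K_i$ for $i\in I$, and all vertices of $U\setminus Y_I$ that have an admissible path avoiding $X$ to a region $Y_i$ with $i\notin I_0$. We claim that in $G^\dagger$,
\[
 \partial B\subseteq X\cup\bigcup_{i\in I_0}K_i.
\]
Indeed, any other vertex $v\in B$ starts an admissible path avoiding $X$ to some $Y_i$ with $i\notin I_0$, possibly a one-vertex path. Hence $v\notin\partial U$. A neighbour of $v$ in $G^\dagger$ thus lies in one of the cliques, lies in $X$, or starts such a path itself.

For each $x\in X$, take the part from $x$ onwards of its path in $\cL_I$, unless that path ends in $K_0$. Fewer than $h$ vertices are excluded in this way, as $0$ is slack. For each vertex of $K_i$ with $i\in I_0$, take the one-vertex path. These paths are disjoint and lie in $B\setminus K_0$. Hence Lemma~\ref{lem:cliques} applies in $G^\dagger$ with $\rho=h$, and gives an $M$-cycle with at most $h+2g^2=4g^2$ vertices in $K_0$.

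This is an $M$-cycle of $G^*$ with at most $4g^2$ vertices in $\partial Y_i$ for every $i\in I$. Restore the regions of $I$ one at a time by Corollary~\ref{cor:open}(1). Each restoration keeps all edges outside the restored region, so the bounds for the remaining regions persist. We end with an $M$-cycle in $G$.
\end{proof}

\section{The kernel}\label{sec:kernel}

\subsection{Finding flexible regions}

The next lemma searches for a region to which Lemma~\ref{lem:haven} applies. When it fails, it finds a region of controlled size with a small boundary.

\begin{lemma}\label{lem:search}
Let $U$ be a region such that $G[U]$ has maximum degree at most $b\geq1$ and every component of $G[U]$ meets $\partial U$. Let $\kappa\ge2$, $\theta=\theta(\kappa)$, $s\ge\theta$ and $\lambda=5bs\theta$. Given $U'\subseteq U$ with $|U'|>2\lambda|\partial U'|$, we can find in polynomial time a connected region $Y\subseteq U'$ such that either
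\begin{enumerate}
\item[(a)] $Y$ is $\kappa$-flexible and $Y\ne\partial Y$, or
\item[(b)] $|\partial Y|\le4\theta$ and $s\le|Y|\le4\theta\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varphi(Y)=|Y|-\lambda|\partial Y|$ and $\psi(Y)=|Y|-2\lambda|\partial Y|$. Both functions are additive over the components of $G[Y]$. By assumption, every non-empty subset of $U$ has a non-empty boundary. We maintain a connected set $Y\subseteq U'$ with
\[
 |Y|\ge s\qquad\text{and}\qquad\psi(Y)\ge-4\theta\lambda.
\]
Initially, $Y$ is a component of $G[U']$ with $\psi(Y)>0$. We repeatedly perform the first of the following steps that applies. Each step either stops or shrinks $Y$.

\emph{Step 1: $\varphi(Y)\le0$.} Then $\lambda|\partial Y|=\varphi(Y)-\psi(Y)\le4\theta\lambda$ and $|Y|\le\lambda|\partial Y|$, so (b) holds.

\emph{Step 2: some $Y'\subseteq Y$ has $\varphi(Y')>\varphi(Y)$.} Choose $Y'$ to maximize $\varphi$. This takes polynomial time, since $Y'\mapsto|\partial Y'|$ is submodular. Then $Y'\neq\emptyset$ and $|\partial Y'|<|\partial Y|$, so $\psi(Y')>\psi(Y)$. By additivity, some component of $G[Y']$ has $\psi\ge-4\theta\lambda$. By the choice of $Y'$, this component has $\varphi\ge0$, and hence at least $\lambda\ge s$ vertices. Replace $Y$ by it.

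For the last two steps, partition $Y$ into connected \emph{blocks} of between $s$ and $2bs$ vertices. To do so, take a rooted spanning tree. While it has more than $2bs$ vertices, cut off a smallest rooted subtree with at least $s$ vertices. Such a subtree has at most $bs$ vertices. The remainder is the last block.

\emph{Step 3: some blocks $Q,Q'$ are not joined by $\theta$ disjoint paths in $G[Y]$.} Let $X$ be a minimum separator between them, so $|X|<\theta$. Let $Y_1$ consist of $X$ and the components of $G[Y]-X$ that meet $Q$. Let $Y_2$ consist of $X$ and the other components. Then $Q\subseteq Y_1$ and $Q'\subseteq Y_2$, and both sets are proper subsets of $Y$ because $s>|X|$. They are connected: Menger's paths join each vertex of $X$ to $Q$ inside $Y_1$ and to $Q'$ inside $Y_2$, and every component of $G[Y]-X$ has a neighbour in $X$. Moreover, $|\partial Y_1|+|\partial Y_2|\le|\partial Y|+2|X|$, so
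\[
 \psi(Y_1)+\psi(Y_2)\ge\psi(Y)-4\theta\lambda\ge-8\theta\lambda.
\]
Replace $Y$ by a set $Y_j$ with $\psi(Y_j)\ge-4\theta\lambda$.

\emph{Step 4: none of the above applies.} We show that (a) holds. Since $\varphi(Y)>0$, we have $Y\ne\partial Y$ and $|Y|>\lambda$. For $|X|<\theta$, all blocks disjoint from $X$ lie in one component $\beta(X)$ of $G[Y]-X$. This component misses fewer than $2bs\theta<\lambda/2$ vertices of $Y$. Hence $\beta$ is a haven of order $\theta$.

Suppose that some $Z\subseteq\partial Y$ with $|Z|\le\kappa$ is not free, say $|X|<|Z|$ and $\beta(X)\cap Z=\emptyset$. Put $Y'=X\cup\beta(X)$. Then $\partial Y'\subseteq X\cup(\partial Y\setminus Z)$, so $|\partial Y'|<|\partial Y|$. Also $|Y'|>|Y|-\lambda/2$. Thus $\varphi(Y')>\varphi(Y)$, and Step~2 would have applied. By Lemma~\ref{lem:haven}, $Y$ is $\kappa$-flexible.
\end{proof}

\subsection{Reducing a large region}

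We call a graph \emph{smaller} than another if it has fewer vertices, or the same number of vertices and fewer edges.

\begin{theorem}\label{thm:reduce}
There is a constant $c$ such that the following holds for $f(b)=c(b+1)^{28}$. Given $(G,M)$ and a region $U$ with $|U|>f(|\partial U|)$, we can compute in deterministic polynomial time an equivalent instance $(G',M)$ with $G'$ smaller than $G$. The vertices of $\partial U$, the vertices outside $U$ and the edges outside $U$ are unchanged.
\end{theorem}
\begin{proof}
Let $b=|\partial U|$. For $b\ge2$, choose $g$ and $p$ as in Lemma~\ref{lem:many}, and put $m=pg=O(b^{7/3})$. Define
\[
 \kappa_1=2b,\qquad\kappa_2=4g^2,\qquad\theta_i=\theta(\kappa_i),\qquad
 s_2=f(4\theta_2)+1,\qquad s_1=8\theta_1\lambda_2+1,\qquad\lambda_i=5bs_i\theta_i .
\]
We have $\theta_1=O(b\log b)$ and $\theta_2=O(b^{2/3}\log b)$. Hence
\[
 14mb\theta_1\lambda_1=O(mb^3\theta_1^3\theta_2)\cdot s_2
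 =O(b^9\log^4b)\cdot s_2=c\cdot O(b^{83/3}\log^{32}b),
\]
with implied constants independent of $c\ge1$. Since $83/3<28$, there is an absolute constant $b_0\geq1$ such that for all $b>b_0$,
\begin{equation}\label{eq:param}
 4\theta_2<b\qquad\text{and}\qquad14mb\theta_1\lambda_1\le f(b).
\end{equation}

\emph{The case $b\le b_0$.} Call the set of tests that a graph passes its \emph{signature}. There are finitely many signatures on at most $b_0$ labelled boundary vertices. Fix $c\geq1$ so that every signature that occurs at all occurs in a graph with at most $c$ vertices. Each test is an instance of \TC{} with a bounded number of terminals, so Theorem~\ref{thm:fpt} computes the signature of $G[U]$ in polynomial time. Find by exhaustive search a graph with at most $c<|U|$ vertices and the same signature, and substitute it for $G[U]$. This is safe by Lemma~\ref{lem:subst}, applied in both directions.

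\emph{The case $b>b_0$.} If some component of $G[U]$ misses $\partial U$, delete it. If $G[U]$ has a vertex of degree greater than $b$, apply Lemma~\ref{lem:degree}. In either case we are done. Otherwise $U$ satisfies the hypotheses of Lemma~\ref{lem:search}.

We first look for disjoint regions $V_1,\dots,V_m\subseteq U$ with
\[
 |\partial V_j|\le4\theta_1\qquad\text{and}\qquad s_1\le|V_j|\le4\theta_1\lambda_1.
\]
Suppose that we have found fewer than $m$ of them, and let $U'$ be the rest of $U$. A vertex of $\partial U'$ lies in $\partial U$ or has a neighbour in some $\partial V_j$. Thus $|\partial U'|\le b+4m\theta_1b\le5mb\theta_1$. By~\eqref{eq:param},
\[
 |U'|>14mb\theta_1\lambda_1-4m\theta_1\lambda_1\ge2\lambda_1|\partial U'|.
\]
Apply Lemma~\ref{lem:search} to $U'$ with $\kappa_1$ and $s_1$. Outcome~(b) provides the next region $V_j$. In outcome~(a) we have a $2b$-flexible region $Y\neq\partial Y$. We close it, which is safe by Corollary~\ref{cor:open}(2), and we are done.

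So assume that all $m$ regions are found. Each satisfies $|V_j|\ge s_1>2\lambda_2|\partial V_j|$. Apply Lemma~\ref{lem:search} to each $V_j$ with $\kappa_2$ and $s_2$. If outcome~(b) occurs for some $j$, then we have a region $Y\subseteq U$ with $|\partial Y|\le4\theta_2<b$ and $|Y|\ge s_2>f(|\partial Y|)$. We recurse on this one region and return the result. Otherwise we have $m$ disjoint connected $4g^2$-flexible regions, each with a vertex not on its boundary. Lemma~\ref{lem:many} finds one that is safe to close, and closing it removes a vertex.

Each call makes at most one recursive call, on a region with a smaller boundary. Hence the running time is polynomial. Every modification takes place inside some region $Y\subseteq U$ and keeps $\partial Y$, which contains $Y\cap\partial U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
For $k\le2$, solve the instance and output a trivial equivalent one. Otherwise form the split instance. The region $U=V(G)\setminus V(M)$ has $2k$ boundary vertices. Apply Theorem~\ref{thm:reduce} as long as $|U|>f(2k)$. The boundary never changes, and the graph becomes smaller in every round, so there are $O(n^3)$ rounds. The final graph has at most $f(2k)+2k=O(k^{28})$ vertices. Each vertex $a_t$ still has degree two, so a cycle is an $M$-cycle if and only if it contains all the vertices $a_t$. Output the graph with these $k$ vertices as terminals.
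\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that \TC{} has a deterministic polynomial kernel. The algebraic content of the proof is confined to the relocation theorem, which follows from odd sieving by looking at all choices of path ends at once. The algorithm never evaluates the sieve, and so needs no identity test.

Two limitations should be noted.

\paragraph{Kernel size.} We have not optimized the exponent, and the constant $c$ from the base case is very large. For comparison, Hamiltonicity is the case $T=V(G)$, and this rules out kernels of $O(k^{2-\varepsilon})$ bits unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{JP}.

\paragraph{Lengths.} Closing a region changes the lengths of cycles. Our results therefore do not apply to finding a shortest cycle through the terminals.

\subsection{Open questions}

Does Lemma~\ref{lem:haven} hold with a haven of order $O(\kappa)$? The proof of Theorem~\ref{thm:fpt} would then give a deterministic $2^{O(k)}n^{O(1)}$-time algorithm. At present our running time still falls short of the randomized bound of~\cite{BHT}.

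Does the problem of finding a cycle through $T$ of length at most $\ell$ have a polynomial kernel, parameterized by $k$ alone?

Finally, the relocation theorem concerns a fixed set of required edges. It would be interesting to know whether it also helps to derandomize the algorithms of~\cite{EKW} for colourful and high-rank linkages, in which the required elements are not known in advance.

\end{document}
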